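\documentclass{amsart}
\usepackage{amssymb}

\title{Liv\v{s}ic Theorem for Covers and the Distortion Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Liv\v{s}ic theorem, group extension, fiber bunching}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\si}{\sigma}
\newcommand{\ee}{\varepsilon}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mz}{\mathbb{Z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
Consider a H\"older cocycle over a shift of finite type, with values in a Lie group, that is trivial on every periodic orbit which remains periodic in a transitive group extension. Pollicott and Sharp proved, under a distortion assumption, that such a cocycle is cohomologous to one given by a homomorphism of the deck group. They asked whether the assumption is needed. We show that it is, already for $\mz$-extensions and $SL(2,\mr)$. It can be dropped for all Lie groups exactly when all finite-dimensional representations of the deck group have their eigenvalues on the unit circle. For reversible extensions we find the critical H\"older exponent of each homomorphism. For matrix cocycles a Borel transition map always exists on a set of full measure for all invariant measures.
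\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the set of two-sided infinite edge paths $x=(x_i)_{i\in\mz}$ in a finite strongly connected directed graph, and let $\si:X\to X$ be the shift. We use the metric
$$\dist(x,y)=e^{-N},\qquad N=\min\{|i|:x_i\ne y_i\},$$
for which every $\beta>0$ makes sense as a H\"older exponent. Let $G$ be a Lie group with Lie algebra $\mathfrak g$. We allow $G$ to be modelled on a Banach space, so the group of units of a Banach algebra is included. The identity of any group is written $1$. A map $a:X\to G$ generates the cocycle
$$a(n,x)=a(\si^{n-1}x)\cdots a(x),\qquad a(-n,x)=a(n,\si^{-n}x)^{-1},\qquad n\ge0 .$$
Two maps $a,b$ are {\it cohomologous}, with {\it transition map} $u:X\to G$, if
$$a(x)=u(\si x)\,b(x)\,u(x)^{-1}.$$

Suppose that the edges carry labels $\psi(\cdot)$ in a countable group $\Gamma$. A path $w=w_0\ldots w_{n-1}$ has length $|w|=n$ and label $\psi(w)=\psi(w_{n-1})\cdots\psi(w_0)$. Put $\psi(x)=\psi(x_0)$. The extension
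$$\si_\psi:X\times\Gamma\to X\times\Gamma,\qquad \si_\psi(x,g)=(\si x,\psi(x)g)$$
is a regular cover of $\si$ with deck group $\Gamma$. Throughout the paper it is {\it transitive}: any two vertices are joined by a path with any prescribed label. Every transitive locally constant extension of a shift of finite type takes this form after a bi-Lipschitz recoding.

We call a map {\it flat} if it equals $\rho\circ\psi$ for a homomorphism $\rho:\Gamma\to G$. A map cohomologous to a flat one satisfies
\begin{equation}\label{obs}
a(n,p)=1\quad\text{whenever }\si^np=p\text{ and }\psi(n,p)=1 .
\end{equation}
In other words, its products along the periodic orbits of the cover are trivial. The Liv\v{s}ic problem for covers asks whether the converse holds for H\"older maps.

For trivial $\Gamma$ this is the classical problem, solved by Liv\v{s}ic \cite{L} for abelian $G$. Pollicott and Walkden \cite{PW} treated connected Lie groups under a distortion assumption, which limits the growth of $\Ad a(n,x)^{\pm1}$ in terms of the H\"older exponent. Kalinin \cite{Ka} removed the assumption for matrix cocycles, and Grabarnik and Guysinsky \cite{GG} removed it for Banach rings.

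For infinite covers, Gogolev and Rodriguez Hertz \cite{GRH} proved a real-valued theorem for the null-homologous orbits of homologically full Anosov flows. Pollicott and Sharp \cite{PS} extended it to all transitive regular covers. They also proved that (\ref{obs}) is sufficient for cocycles in connected Lie groups that satisfy the distortion assumption \cite[Theorem 5.3]{PS}. Pointing to Kalinin's theorem, they asked whether this hypothesis is necessary \cite[Section 5]{PS}. We answer their question.

Three definitions are needed. Fix once and for all a vertex $v$ and a loop $c$ at $v$ with $\psi(c)=1$, of length $q\ge1$. For a loop $w$ at $v$ let $x_w=\ldots cc\,w\,cc\ldots\in X$, with $w$ starting at the coordinate $0$.

\begin{definition}
The {\it holonomy} of a H\"older map $a$ satisfying (\ref{obs}) is the homomorphism $\rho:\Gamma\to G$ such that for all loops $w$ at $v$
$$\rho(\psi(w))=\lim_{m\to\infty}a(2mq+|w|,\si^{-mq}x_w).$$
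\end{definition}

We will see that it always exists. If $a$ is continuously cohomologous to $\rho'\circ\psi$, the formula shows that $\rho'$ is conjugate to the holonomy. So there is only one candidate for the flat map.

\begin{definition}
Put $\Delta(g)=\max(1,\|\Ad g\|)$. The {\it rate} of a homomorphism $\rho:\Gamma\to G$ is
$$L(\rho)=\lim_{n\to\infty}\frac1n\ln\max_{|w|=n}\max\bigl\{\Delta(\rho\psi(w)),\ \Delta(\rho\psi(w)^{-1})\bigr\}.$$
\end{definition}

By subadditivity the limit exists and equals the infimum over $n$.

\begin{definition}
A number $\kappa\ge1$ is a {\it return constant} if for some $C$ every path $w$ has a return path $\bar w$, from the end of $w$ to its beginning, with
$$\psi(\bar w)=\psi(w)^{-1},\qquad |\bar w|\le\kappa|w|+C .$$
The extension is {\it reversible} if $1$ is a return constant.
\end{definition}

Return constants exist, since we can choose a return path for each edge and concatenate. The full shift on a finite symmetric generating set of $\Gamma$ is reversible.

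\begin{main}
Let $\si_\psi$ be a transitive extension with return constant $\kappa$, let $\rho:\Gamma\to G$ be a homomorphism, and let $\beta>0$.
\begin{enumerate}
\item[(a)] If $L(\rho)<2\beta$, then every $\beta$-H\"older map $a:X\to G$ that satisfies (\ref{obs}) and has holonomy $\rho$ is cohomologous to $\rho\circ\psi$. The transition map is $\gamma$-H\"older for all $0<\gamma\le\beta$ with $\gamma<2\beta-L(\rho)$.
\item[(b)] If $L(\rho)>(1+\kappa)\beta$, then there is a $\beta$-H\"older map $a:X\to G$ that satisfies (\ref{obs}), has holonomy $\rho$, and is not continuously cohomologous to any flat map.
\end{enumerate}
\end{main}

Thus for a reversible extension the critical H\"older exponent of every $\rho$ is $L(\rho)/2$. For example, take the full shift on two symbols with labels $\pm1\in\mz$, and let $\rho$ send the generator to $\operatorname{diag}(s,s^{-1})\in SL(2,\mr)$, $s\ge1$. The Liv\v{s}ic theorem holds for this holonomy if $s<e^\beta$ and fails if $s>e^\beta$. The same is true in the solvable group of upper triangular matrices. We do not treat the range $2\beta\le L(\rho)\le(1+\kappa)\beta$, which is a single value in the reversible case.

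Part (a) assumes nothing about the growth of the cocycle itself, and it allows twice the rate allowed by the usual fiber bunching condition. For trivial $\Gamma$ it gives the theorems of \cite{Ka} and, for Banach algebras, of \cite{GG} over shifts of finite type. Together the two parts determine the covers to which Kalinin's theorem extends.

\begin{corollary}\label{class}
For a transitive extension and any $\beta>0$ the following are equivalent.
\begin{enumerate}
\item[(i)] For every finite-dimensional Lie group $G$, every $\beta$-H\"older map $a:X\to G$ satisfying (\ref{obs}) is cohomologous to a flat map, with a $\beta$-H\"older transition map.
\item[(ii)] For every $d$, every $\beta$-H\"older map $a:X\to SL(d,\mr)$ satisfying (\ref{obs}) is continuously cohomologous to a flat map.
\item[(iii)] In every finite-dimensional real representation of $\Gamma$, all eigenvalues of all elements have modulus one.
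\end{enumerate}
\end{corollary}

Condition (iii) depends only on $\Gamma$. It holds for torsion groups and fails for every group that maps onto $\mz$. For matrix cocycles, the failure in part (b) is invisible to every invariant measure.

\begin{theorem}\label{borel}
Let $G$ be a closed subgroup of $GL(d,\mr)$, and let $a:X\to G$ be a H\"older map satisfying (\ref{obs}), with holonomy $\rho$. There are an invariant Borel set $X_0$, of full measure for every invariant probability measure, and a Borel map $u:X_0\to G$ such that
$$a(x)=u(\si x)\,\rho(\psi(x))\,u(x)^{-1},\qquad x\in X_0 .$$
In particular $a(n,p)$ is conjugate to $\rho(\psi(n,p))$ for every periodic point $p=\si^np$.
\end{theorem}

\section{Holonomy and Growth of Cocycles}

A norm on $\mathfrak g$ defines a right-invariant length metric on each component of $G$. Let $d$ be the minimum of this metric and $1$, with $d=1$ between different components. It is complete, defines the topology, and is locally bi-Lipschitz to the norm in a chart (see \cite{U} for Banach Lie groups). Conjugation by $g$ multiplies lengths by at most $\|\Ad g\|$, so $d(gh,gh')\le\Delta(g)\,d(h,h')$. Replacing one factor at a time, we get
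\begin{equation}\label{tel}
d(g_n\cdots g_1,\ h_n\cdots h_1)\le\sum_{k=1}^n\Delta(g_n\cdots g_{k+1})\,d(g_k,h_k).
\end{equation}
A {\it representation} of $G$ will mean a smooth homomorphism $\pi:G\to GL(E)$, where $E\neq0$ is a Banach space. If $a$ is $\beta$-H\"older, then so are $a^{-1}$ and $\pi\circ a$, because $X$ is compact.

In this section and the next, $a$ is a $\beta$-H\"older map satisfying (\ref{obs}). Let $o=x_c$, and let $O$ be its periodic orbit. By (\ref{obs}) we have $a(q,p)=1$ for $p\in O$, so the products $a(n,p)$ with $p\in O$ take finitely many values.

\begin{lemma}\label{near}
There is $C$ such that, if $y$ agrees with $p\in O$ on the coordinates in $[-m,n+m)$, where $m,n\ge0$, then
\begin{equation}\label{e1}
d(a(n,y),a(n,p))\le Ce^{-\beta m}.
\end{equation}
For each representation $\pi$ there is $C_\pi$ such that $\|\pi(a(n,y))^{\pm1}\|\le C_\pi$ whenever $y$ agrees with a point of $O$ on $[0,n)$.
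\end{lemma}

\begin{proof}
For $0\le k<n$ we have $\dist(\si^ky,\si^kp)\le e^{-m-\min(k,n-1-k)}$. So (\ref{e1}) follows from (\ref{tel}), with the factors $g_k$ taken along the orbit of $p$. For the second claim, choose $m_0$ so that $\|\pi(g)^{\pm1}\|\le2$ when $d(g,1)\le Ce^{-\beta m_0}$. If $n>2m_0$, remove $m_0$ factors from each end of $a(n,y)$ and apply (\ref{e1}) to what remains.
\end{proof}

For a loop $w$ at $v$ put
$$h^-(w)=\lim_{m\to\infty}a(mq,\si^{-mq}x_w),\qquad h^+(w)=\lim_{m\to\infty}a(mq,\si^{|w|}x_w).$$
By Lemma \ref{near}, the $m$-th term of either sequence is within $O(e^{-\beta mq})$ of all later terms. So the limits exist, and
\begin{equation}\label{hb}
\|\pi(h^-(w))^{\pm1}\|\le C_\pi,\qquad \|\pi(h^+(w))^{\pm1}\|\le C_\pi .
\end{equation}
Put $H(w)=h^+(w)\,a(|w|,x_w)\,h^-(w)$. Products of this kind along homoclinic orbits go back to Parry \cite{Pa} and Schmidt \cite{Sc}; see also \cite{Sa}.

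\begin{prop}\label{hol}
There is a homomorphism $\rho:\Gamma\to G$ with $H(w)=\rho(\psi(w))$ for all loops $w$ at $v$.
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{rel}
\psi(w_r)\cdots\psi(w_1)=1\quad\Longrightarrow\quad H(w_r)\cdots H(w_1)=1 .
\end{equation}
The loop $w_1c^{2n}w_2c^{2n}\ldots w_rc^{2n}$ has trivial label. Hence the product of $a$ along the corresponding periodic orbit is $1$, wherever we start. For $m\le n$ cut this orbit into the blocks $c^mw_ic^m$ and the blocks $c^{2n-2m}$ between them. By (\ref{e1}) the product over a block of the second kind is within $Ce^{-\beta mq}$ of $1$. For fixed $m$ and $n\to\infty$, the product over $c^mw_ic^m$ tends to $a(2mq+|w_i|,\si^{-mq}x_{w_i})$. Letting $m\to\infty$ sufficiently slowly with $n$, we get (\ref{rel}).

Every element of $\Gamma$ is the label of a loop at $v$. So (\ref{rel}) with $r=2$ shows that $H(w)$ depends only on $\psi(w)$, and with $r=3$ it shows that the dependence is multiplicative.
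\end{proof}

Put $b=\rho\circ\psi$. Let $\Lambda$ be the countable invariant set of all points $\si^kx_w$, $k\in\mz$. We define $t:\Lambda\to G$ by
\begin{equation}\label{deft}
t(\si^kx_w)=a(k,x_w)\,h^-(w)\,b(k,x_w)^{-1}.
\end{equation}
To see that this is well defined, suppose that $\si^kx_w=x_{w'}$ with $k>0$. Comparing the pasts, we find that $\si^ko=o$ and that $x_w$ agrees with $o$ on $(-\infty,k)$. Proposition \ref{hol} for the loop $o_0\ldots o_{k-1}$ gives $a(k,o)=b(k,o)=b(k,x_w)$. Letting $m\to\infty$ in
$$a(k,x_w)\,a(mq,\si^{-mq}x_w)=a(mq,\si^{-mq}x_{w'})\,a(k,\si^{-mq}x_w),$$
we get $a(k,x_w)h^-(w)=h^-(w')b(k,x_w)$, as required.

By (\ref{deft}) and Proposition \ref{hol},
\begin{equation}\label{coh}
a(y)=t(\si y)\,b(y)\,t(y)^{-1}\ \text{ on }\Lambda,\qquad t(x_w)=h^-(w),\qquad t(\si^{|w|}x_w)=h^+(w)^{-1}.
\end{equation}
So $t$ can be computed either from the past or from the future. If $y=\si^kx_w$ and $k'=|w|-k$, then
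\begin{align}
t(y)&=\lim_{m\to\infty}a(k+mq,\si^{-k-mq}y)\ b(k,\si^{-k}y)^{-1},\label{past}\\
t(y)&=\lim_{m\to\infty}a(k'+mq,y)^{-1}\ b(k',y).\label{future}
\end{align}

We approximate arbitrary points by points of $\Lambda$ as follows. Fix connecting paths from $v$ to each vertex and from each vertex to $v$. For $x\in X$ and $i\le j$, the {\it truncation} $x[i,j]\in\Lambda$ agrees with $x$ on $[i,j]$, and is continued on each side by the connecting path and then by copies of $c$. Note that $\si(x[i,j])=(\si x)[i-1,j-1]$. By (\ref{hb}) and (\ref{coh}), for each representation $\pi$ there is $C$ such that
\begin{equation}\label{ends}
\ln\|\pi(t(\si^k(x[i,j])))^{\pm1}\|\le C+C\min(|k-i|,|k-j|)
\end{equation}
for all $x,i,j,k$.

For a continuous map $A:X\to GL(E)$ and an ergodic invariant probability measure $\mu$, let $\lambda(A,\mu)$ be the almost sure limit of $\frac1n\ln\|A(n,x)\|$. It exists by Kingman's theorem and is finite. Although (\ref{obs}) concerns only the orbits with trivial label, it determines these numbers for all measures.

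\begin{theorem}\label{exp}
Let $a$ be a H\"older map satisfying (\ref{obs}), with holonomy $\rho$, and let $b=\rho\circ\psi$. For every representation $\pi$ and every ergodic invariant probability measure $\mu$,
$$\lambda(\pi\circ a,\mu)=\lambda(\pi\circ b,\mu).$$
\end{theorem}

\begin{corollary}\label{growth}
For every $L'>L(\rho)$ there is $K$ such that
\begin{equation}\label{gr}
\Delta(a(n,x)^{\pm1})\le Ke^{L'n}\qquad\text{for all }x\in X,\ n\ge0 .
\end{equation}
\end{corollary}

\begin{proof}
We may assume that $\mathfrak g\ne0$. Let $\pi$ be $\Ad$ or its contragredient $g\mapsto(\Ad g^{-1})^*$. By Theorem \ref{exp}, $\lambda(\pi\circ a,\mu)\le L(\rho)$ for all ergodic $\mu$. By \cite{Sch}, every continuous $A:X\to GL(E)$ satisfies
$$\lim_{n\to\infty}\frac1n\max_x\ln\|A(n,x)\|=\sup_{\mu\text{ ergodic}}\lambda(A,\mu).$$
Since $L(\rho)\ge0$, this gives (\ref{gr}).
\end{proof}

\section{Proof of Theorem \ref{exp}}

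We compare the norm of a product along a typical orbit with the norm along an orbit that shadows it. This way of avoiding the Oseledets theorem is due to Grabarnik and Guysinsky \cite{GG}; see also Kalinin and Sadovskaya \cite{KS}. Here the shadowing orbit will be homoclinic rather than periodic, and we leave a margin at both ends.

\begin{prop}\label{shadow}
Let $A:X\to GL(E)$ be $\beta$-H\"older, let $\mu$ be ergodic, and let $\ee>0$. For $\mu$-almost every $x$, all large $n$, and every $y$ that agrees with $x$ on $[-\ee n,n+\ee n]$,
$$\tfrac12\|A(n,x)\|\le\|A(n,y)\|\le2\|A(n,x)\| .$$
\end{prop}

\begin{proof}
Put $\lambda=\lambda(A,\mu)$ and $\eta=\beta\ee/4$. Choose $N$ so that the function $f=\frac1N\ln\|A(N,\cdot)\|$ has integral less than $\lambda+\eta/2$. Cut a product into blocks of length $N$ in the $N$ possible ways and take the average. This gives
$$\ln\|A(m,z)\|\le\sum_{k=0}^{m-1}f(\si^kz)+C_N\qquad\text{for all } z\in X,\ m\ge0 .$$
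By Birkhoff's theorem, for almost every $x$ we have $\sum_{i\le k<j}f(\si^kx)=(j-i)\int f\,d\mu+o(n)$, uniformly in $0\le i\le j\le n$. Hence for almost every $x$ and all large $n$
\begin{equation}\label{seg}
\|A(j-i,\si^ix)\|\le e^{\lambda(j-i)+\eta n}\quad(0\le i\le j\le n),\qquad \|A(n,x)\|\ge e^{(\lambda-\eta)n}.
\end{equation}

Write $A(\si^ky)=A(\si^kx)+D_k$. Then $\|D_k\|\le Ce^{-4\eta n}$ for $0\le k<n$. Expand the product $A(n,y)$. A term with $r$ factors $D_k$ also contains $r+1$ products along the orbit of $x$, possibly empty, of total length $n-r$. By (\ref{seg}),
$$\|A(n,y)-A(n,x)\|\le e^{(\lambda+\eta)n}\sum_{r=1}^n\binom nr\bigl(Ce^{-\lambda}e^{-3\eta n}\bigr)^r=O\bigl(ne^{(\lambda-2\eta)n}\bigr).$$
For large $n$ this is less than $\frac12\|A(n,x)\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exp}]
Put $A=\pi\circ a$ and $B=\pi\circ b$, fix $\ee>0$, and take a $\mu$-typical point $x$. For large $n$ let $y=x[-\lceil\ee n\rceil,n+\lceil\ee n\rceil]$. Then $B(n,y)=B(n,x)$, and (\ref{coh}) gives
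$$A(n,y)=\pi(t(\si^ny))\,B(n,x)\,\pi(t(y))^{-1}.$$
The times $0$ and $n$ are within $\ee n+1$ of the ends of the truncation. So (\ref{ends}) and Proposition \ref{shadow} give
$$\bigl|\ln\|A(n,x)\|-\ln\|B(n,x)\|\bigr|\le2C\ee n+O(1),$$
where $C$ does not depend on $\ee$. Divide by $n$, let $n\to\infty$, and then let $\ee\to0$.
\end{proof}

\section{Proof of the Main Theorem}

For part (a) we estimate how $t$ changes when a truncation is lengthened by one symbol. A change in the future is estimated from the past, and a change in the past from the future.

\begin{lemma}\label{moves}
Let $a$ be a $\beta$-H\"older map satisfying (\ref{obs}), and suppose that (\ref{gr}) holds for some $K$ and $L'\ge0$. Let $\omega\ge0$ and $\omega>L'-\beta$. Then there is $C$ such that for all $x\in X$ and $i,j\ge0$
\begin{align}
d\bigl(t(x[-i,j]),\,t(x[-i,j+1])\bigr)&\le Ce^{\omega i-\beta j},\label{m1}\\
d\bigl(t(x[-i,j]),\,t(x[-i-1,j])\bigr)&\le Ce^{\omega j-\beta i}.\label{m2}
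\end{align}
\end{lemma}

\begin{proof}
Let $y=x[-i,j]$ and $z=x[-i,j+1]$. These points agree on $(-\infty,j]$, and (\ref{past}) holds for both with the same $k$ and the same right factor. By right invariance and (\ref{tel}),
$$d(t(y),t(z))\le\sum_{l\ge1}\Delta\bigl(a(l-1,\si^{-l+1}y)\bigr)\,d\bigl(a(\si^{-l}y),a(\si^{-l}z)\bigr).$$
The second factor is $O(e^{-\beta(j+l)})$. To the left of $-i$ the point $y$ consists of a connecting path and copies of $c$. So by (\ref{gr}) and Lemma \ref{near} the first factor is $O(e^{L'\min(l,i)})$. Now
$$L'\min(l,i)\le\omega i+l\max(L'-\omega,0),\qquad\max(L'-\omega,0)<\beta ,$$
and summing over $l$ gives (\ref{m1}).

If instead $z=x[-i-1,j]$, then $y$ and $z$ agree on $[-i,\infty)$. By (\ref{future}) and (\ref{tel}),
$$d(t(y),t(z))\le\sum_{l\ge0}\Delta\bigl(a(l,y)^{-1}\bigr)\,d\bigl(a(\si^ly)^{-1},a(\si^lz)^{-1}\bigr).$$
The factors are $O(e^{L'\min(l,j)})$ and $O(e^{-\beta(i+l)})$, and (\ref{m2}) follows in the same way.
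\end{proof}

\begin{proof}[Proof of part (a)]
Choose $L'$ with $L(\rho)<L'<2\beta-\gamma$. By Corollary \ref{growth}, Lemma \ref{moves} applies with $\omega=\beta-\gamma$. When $i$ and $j$ are within $1$ of $n$, the right sides of (\ref{m1}) and (\ref{m2}) are $O(e^{-\gamma n})$. Therefore the limit
$$u(x)=\lim_{n\to\infty}t(x[-n,n])$$
exists, and $d(u(x),t(x[-n,n]))=O(e^{-\gamma n})$ uniformly in $x$. Since $x[-n,n]$ depends only on $x_{-n},\ldots,x_n$, the map $u$ is $\gamma$-H\"older.

For $y=x[-n,n]$ we have $a(y)=t(\si y)b(x)t(y)^{-1}$ and $\si y=(\si x)[-n-1,n-1]$. By Lemma \ref{moves}, $t(\si y)$ is within $O(e^{-\gamma n})$ of $t((\si x)[-n,n])$. Letting $n\to\infty$, we get $a(x)=u(\si x)b(x)u(x)^{-1}$.
\end{proof}

The map in part (b) will be a limit of conjugates of $b=\rho\circ\psi$, in the spirit of the method of Anosov and Katok \cite{AK}. For $T:X\to G$ write
$$a_T(x)=T(\si x)\,b(x)\,T(x)^{-1}.$$
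At each step we insert a very small factor at the beginning of a long loop with trivial label and remove it at the end. In the middle of the loop this changes the transition map by a definite amount.

Since $\exp$ is a local homeomorphism at $0$, we can fix $\delta,\delta_0>0$ such that $d(\exp\zeta,1)\ge2\delta_0$ whenever $\|\zeta\|=\delta$.

\begin{lemma}\label{step}
Suppose that $L(\rho)>(1+\kappa)\beta$. Let $T:X\to G$ be locally constant, $F\subset\Lambda$ finite, $R\in\mathbb N$ and $\eta>0$. There are a locally constant map $T':X\to G$ and an integer $N>R$ such that
\begin{enumerate}
\item[(1)] $T'=T$ on the orbits of the points of $F$;
\item[(2)] $a_{T'}$ depends only on the coordinates in $[-N,N]$, and $d(a_{T'}(x),a_T(x))\le\eta e^{-\beta N}$ for all $x$;
\item[(3)] there are $y\in X$ and $M\ge1$ with
$$\psi(M,y)=1,\qquad\dist(y,\si^My)\le e^{-R},\qquad d(a_{T'}(M,y),1)\ge2\delta_0 .$$
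\end{enumerate}
\end{lemma}

\begin{proof}
Enlarging $R$, we may assume that $T$ depends only on the coordinates in $[-R,R]$. Enlarging $F$, we may assume that it contains the finitely many truncations $x[-R,R]$. Put $L=L(\rho)$ and let $m$ be large. The implied constants below do not depend on $m$.

There is a path $w$ of length $m$ such that $\Ad\rho\psi(w)$ or its inverse has norm at least $e^{Lm}$. Let $W$ be the loop $w\bar w$ in the first case and $\bar ww$ in the second. Let $n=|W|$, and let $b_j$ be the image under $\rho$ of the label of the first $j$ edges of $W$. Then
$$m\le n\le(1+\kappa)m+O(1),\qquad b_0=b_n=1,\qquad\|\Ad b_k\|\ge e^{Lm}\ \text{ for some }k .$$

We first prevent overlaps of $W$ with itself. The graph is not a single cycle, since otherwise transitivity would make $\Gamma$ finite and $L=0$. So the number of paths of length $\ell$ from any vertex grows exponentially with $\ell$. For each $1\le p\le n$ there is at most one path $S$ of length $\ell$ such that the word $WS$ has period $p$. Hence there is a path $WS$, with $|S|=\ell=O(\ln m)$, that has no period $p\le n$. Let
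$$U=\{x:\ x_0\ldots x_{n+\ell-1}=WS\}.$$
The sets $U,\si U,\ldots,\si^nU$ are pairwise disjoint.

Take $y_0\in\si^kU$, and put $z_0=y_0[-R,R]\in F$ and $g=T(y_0)=T(z_0)$. Choose $\xi\in\mathfrak g$ with $\|\Ad(b_k)\xi\|\ge\frac12e^{Lm}\|\xi\|$, normalized by $\|\Ad(gb_k)\xi\|=\delta$. Since $T$ takes finitely many values, $\|\xi\|=O(e^{-Lm})$. Define
$$\tau(x)=\begin{cases}b_j\exp(\xi)\,b_j^{-1}&\text{if }x\in\si^jU,\ 0\le j\le n,\\ 1&\text{otherwise,}\end{cases}\qquad T'(x)=T(x)\tau(x).$$

The labels of the finite subpaths of a given point of $\Lambda$ form a finite set. As $\|\Ad b_k\|\ge e^{Lm}$, for large $m$ the word $W$ does not occur in any point of $F$. This proves (1).

If $x\in\si^jU$ with $0\le j<n$, then $b(x)=b_{j+1}b_j^{-1}$ and $\tau(\si x)b(x)\tau(x)^{-1}=b(x)$. For all other $x$, both $\tau(x)$ and $\tau(\si x)$ belong to $\{1,\exp\xi\}$, because $b_0=b_n=1$. Hence $d(a_{T'}(x),a_T(x))=O(e^{-Lm})$ for all $x$. For large $m$ the map $a_{T'}$ depends only on the coordinates in $[-N,N]$, where
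$$N=n+\ell+1\le(1+\kappa)m+O(\ln m).$$
Since $L>(1+\kappa)\beta$, we get (2) for large $m$.

By transitivity there are $y$ and $M\ge1$ with $\psi(M,y)=1$, such that $y$ is as close as we wish to $y_0$, and $\si^My$ is as close as we wish to $z_0$. Then $y$ and $\si^My$ agree on $[-R,R]$. Also $T'(\si^My)=T'(z_0)=g$ by (1), and $T'(y)=gb_k\exp(\xi)b_k^{-1}$. Therefore
$$a_{T'}(M,y)=T'(\si^My)\,T'(y)^{-1}=\exp\bigl(-\Ad(gb_k)\xi\bigr),$$
which proves (3).
\end{proof}

\begin{proof}[Proof of part (b)]
Write $\Lambda$ as an increasing union of finite sets $F_j$ containing $o$. Start with $T_0=1$ and $N_0=0$. Apply Lemma \ref{step} successively, with $T=T_{j-1}$, $F=F_j$, $R=N_{j-1}+1$ and $\eta=\eta_j\le2^{-j}$. We obtain $T_j$, $N_j$, $y_j$ and $M_j$. The maps $a_j=a_{T_j}$ converge uniformly to a map $a$. Choosing each $\eta_j$ small enough in terms of the previous steps, we can ensure that
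\begin{equation}\label{far}
d(a(M_j,y_j),1)\ge\delta_0\qquad\text{for all }j .
\end{equation}

Let $\dist(x,x')=e^{-n}$ with $n\ge1$, and let $j$ be the least index with $N_j\ge n$. Then $a_{j-1}(x)=a_{j-1}(x')$, so
$$d(a(x),a(x'))\le2\sum_{l\ge j}2^{-l}e^{-\beta N_l}\le2e^{-\beta n}.$$
Thus $a$ is $\beta$-H\"older. It satisfies (\ref{obs}), because every $a_j$ does. If $x_w\in F_j$, then $a=a_j$ on the orbit of $x_w$. Since $T_j$ is continuous and $T_j(o)=1$, we get $H(w)=\rho(\psi(w))$. So the holonomy of $a$ is $\rho$.

Suppose that $a$ is cohomologous to a flat map with a continuous transition map $u$. Since $\psi(M_j,y_j)=1$, we have $a(M_j,y_j)=u(\si^{M_j}y_j)u(y_j)^{-1}$. This tends to $1$, because $\dist(y_j,\si^{M_j}y_j)\to0$ and $u$ is uniformly continuous. That contradicts (\ref{far}).
\end{proof}

\section{Proofs of Corollary \ref{class} and Theorem \ref{borel}}

\begin{proof}[Proof of Corollary \ref{class}]
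Clearly (i) implies (ii).

Assume (iii), and let $\rho$ be a homomorphism to a finite-dimensional Lie group. All products of the finitely many matrices $\Ad\rho(\psi(x))^{\pm1}$ have spectral radius one. By the Berger--Wang theorem \cite{BW}, the maximal norm of products of length $n$ from a finite set of matrices has the same upper exponential growth rate as their maximal spectral radius. So $L(\rho)=0$, and part (a) of the Main Theorem gives (i).

Suppose that (iii) fails. Then for some real representation $\theta$ of $\Gamma$ and some $g\in\Gamma$, the matrix $\theta(g)$ has an eigenvalue of modulus $s>1$. Let $\theta^*$ be the contragredient of $\theta$. The representation $\rho=(\theta\oplus\theta^*)^{\otimes k}$ takes values in some $SL(d,\mr)$, and the spectral radius of $\Ad\rho(g)$ is at least $s^{2k}$. If $w$ is a loop with label $g$, its powers show that $L(\rho)\ge2k\ln s/|w|$. For large $k$ part (b) applies, and (ii) fails.
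\end{proof}

\begin{proof}[Proof of Theorem \ref{borel}]
Let $a$ be $\beta$-H\"older. Let $X_0$ be the set of $x$ such that the sequences $t(x[-n-r,n+s])$, $r,s\in\mz$, all converge in $G$ to the same limit $u(x)$ as $n\to\infty$. Then $X_0$ and $u$ are Borel. By (\ref{coh}), $X_0$ is invariant and $a(x)=u(\si x)b(x)u(x)^{-1}$ on it. It remains to show that $\mu(X_0)=1$ for every ergodic $\mu$.

Let $i=n+r$ and $j=n+s$, with $r,s$ fixed. Let $y=x[-i,j]$, and let $z$ be $x[-i,j+1]$ or $x[-i-1,j]$. It is enough to prove that, for almost every $x$, the norm of $t(z)t(y)^{-1}-I$ decays exponentially in $n$. Indeed, the sequences above then converge in $GL(d,\mr)$ to a common limit, and $G$ is closed.

Consider first $z=x[-i,j+1]$. Let $\mathcal A(x)$ be the operator $Z\mapsto a(x)Za(x)^{-1}$ on $d\times d$ matrices. Let $P^+_x$ be the projection onto the sum of the Oseledets spaces of $\mathcal A$ with positive exponents, along the sum of the others, and let $P^-_x$ be the complementary projection. Fix $0<\chi<\beta$ smaller than all positive exponents. We use the tempered form of the Oseledets theorem \cite[Chapter 3]{BP}. It gives, for almost every $x$ and every $\eta>0$, a constant $K$ such that
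\begin{equation}\label{dich}
\begin{aligned}
\|\mathcal A(k-l,\si^lx)P^-_{\si^lx}\|&\le Ke^{\eta|l|+\chi(k-l)}&&\text{for }k\ge l,\\
\|\mathcal A(k-l,\si^lx)P^+_{\si^lx}\|&\le Ke^{\eta|l|+\chi(k-l)}&&\text{for }k\le l.
\end{aligned}
\end{equation}

Put $Z_k=t(\si^kz)t(\si^ky)^{-1}-I$. For $k\le j$ we have $b(\si^ky)=b(\si^kz)$, and hence
$$I+Z_{k+1}=a(\si^kz)(I+Z_k)\,a(\si^ky)^{-1}.$$
Fix a small $\ee>0$ and let $m=\lfloor(1-\ee)n\rfloor$. For $|k|\le m$ the points $\si^ky$ and $\si^kz$ are within $O(e^{-(n-k)})$ of each other and within $O(e^{-\ee n})$ of $\si^kx$. Therefore
$$Z_{k+1}=\mathcal A(\si^kx)Z_k+f_k,\qquad\|f_k\|=O\bigl(e^{-\beta(n-k)}+e^{-\beta\ee n}\|Z_k\|\bigr).$$
At the two ends of this interval,
$$\|Z_m\|=O(e^{C\ee n}),\qquad\|Z_{-m}\|=O(e^{C\ee n-2\beta n}),$$
where $C$ does not depend on $\ee$. The first bound follows from (\ref{ends}). The second is (\ref{m1}) for the point $\si^{-m}x$ and the indices $i-m$, $j+m$. Here we use that (\ref{gr}) holds trivially for some large $L'$.

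Now solve the recursion forward from $-m$ for the $P^-$ component and backward from $m$ for the $P^+$ component. For $|k|\le m$ this gives
\begin{align*}
Z_k={}&\mathcal A(k+m,\si^{-m}x)P^-Z_{-m}+\sum_{l=-m}^{k-1}\mathcal A(k-l-1,\si^{l+1}x)P^-f_l\\
&+\mathcal A(k-m,\si^mx)P^+Z_m-\sum_{l=k}^{m-1}\mathcal A(k-l-1,\si^{l+1}x)P^+f_l ,
\end{align*}
where each projection is taken at the point written just before it. Put
$$Q=\max_{|k|\le m}e^{\chi(n-k)}\|Z_k\|.$$
By (\ref{dich}) and $\chi<\beta$,
$$Q\le K'e^{\eta n}\bigl(e^{(C+\beta)\ee n}+n+ne^{-\beta\ee n}Q\bigr),$$
with $K'$ independent of $n$. Take $\eta=\beta\ee/2$. For large $n$ the last term contributes at most $Q/2$, so $Q=O(e^{(C+2\beta)\ee n})$. If $\ee$ is so small that $(C+2\beta)\ee<\chi$, then $\|Z_0\|\le e^{-\chi n}Q$ decays exponentially.

For $z=x[-i-1,j]$ the argument is the same with time reversed. The recursion holds for $k\ge-i$, with $e^{-\beta(n+k)}$ in place of $e^{-\beta(n-k)}$. The bounds for $Z_m$ and $Z_{-m}$ are interchanged, by (\ref{m2}) and (\ref{ends}). We separate the negative exponents from the others and use the weights $e^{\chi(n+k)}$, where $0<\chi<\beta$ is smaller than the moduli of all negative exponents.

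Thus $\mu(X_0)=1$. Applying this to the measure on a periodic orbit gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} D.~V.~Anosov, A.~B.~Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trudy Moskov. Mat. Ob\v{s}\v{c}. \textbf{23} (1970), 3--36.

\bibitem{BP} L.~Barreira, Ya.~Pesin, \emph{Nonuniform Hyperbolicity: Dynamics of Systems with Nonzero Lyapunov Exponents}, Cambridge University Press, Cambridge, 2007.

\bibitem{BW} M.~A.~Berger, Y.~Wang, \emph{Bounded semigroups of matrices}, Linear Algebra Appl. \textbf{166} (1992), 21--27.

\bibitem{GRH} A.~Gogolev, F.~Rodriguez Hertz, \emph{Abelian Livshits theorems and geometric applications}, in: A Vision for Dynamics in the 21st Century, Cambridge University Press, Cambridge, 2024.

\bibitem{GG} G.~Ya.~Grabarnik, M.~Guysinsky, \emph{Liv\v{s}ic theorem for Banach rings}, Discrete Contin. Dyn. Syst. \textbf{37} (2017), no.~8, 4379--4390.

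\bibitem{Ka} B.~Kalinin, \emph{Liv\v{s}ic theorem for matrix cocycles}, Ann. of Math. \textbf{173} (2011), 1025--1042.

\bibitem{KS} B.~Kalinin, V.~Sadovskaya, \emph{Periodic approximation of Lyapunov exponents for Banach cocycles}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 689--706.

\bibitem{L} A.~N.~Liv\v{s}ic, \emph{Cohomology of dynamical systems}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 1296--1320.

\bibitem{Pa} W.~Parry, \emph{The Liv\v{s}ic periodic point theorem for non-abelian cocycles}, Ergodic Theory Dynam. Systems \textbf{19} (1999), 687--701.

\bibitem{PS} M.~Pollicott, R.~Sharp, \emph{Transitivity and an abelian Liv\v{s}ic theorem for covers}, preprint, arXiv:2512.03699 (2025).

\bibitem{PW} M.~Pollicott, C.~P.~Walkden, \emph{Liv\v{s}ic theorems for connected Lie groups}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2879--2895.

\bibitem{Sa} V.~Sadovskaya, \emph{Cohomology of fiber bunched cocycles over hyperbolic systems}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 2669--2688.

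\bibitem{Sc} K.~Schmidt, \emph{Remarks on Liv\v{s}ic' theory for nonabelian cocycles}, Ergodic Theory Dynam. Systems \textbf{19} (1999), 703--721.

\bibitem{Sch} S.~J.~Schreiber, \emph{On growth rates of subadditive functions for semiflows}, J. Differential Equations \textbf{148} (1998), 334--350.

\bibitem{U} H.~Upmeier, \emph{Symmetric Banach Manifolds and Jordan $C^*$-Algebras}, North-Holland, Amsterdam, 1985.

\end{thebibliography}

\end{document}
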